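\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}

\title[Fermi Acceleration without Resonance]{Almost Sure and Exponential Fermi Acceleration in a Non-Resonant Switching Billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the square billiard with a periodically oscillating slit in its full phase space. For every nonconstant $C^2$ motion of the slit we show that almost every orbit, whatever its initial energy, has unbounded energy. For every nonconstant analytic motion, the sinusoid included, we show that the exponentially escaping orbits have infinite measure. At most slow horizontal speeds their rate is asymptotically that of the random model of Shah, Turaev and Rom-Kedar. The first result uses no hyperbolicity, and its method also gives ergodicity when the slit is a massive bar on a spring. The second rests on a multiscale analysis which is uniform over all routes of the ball.
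\end{abstract}

\tableofcontents

\section{Introduction}

Fermi \cite{Fermi} suggested that cosmic rays gain their energy by repeated reflection from moving magnetic fields. Ulam \cite{Ulam} reduced the question to a ball between a fixed wall and a periodically moving one. In any such model one wants to know how many orbits have unbounded energy, and how fast their energy grows.

In one dimension the answer depends on the regularity of the wall. For smooth motions KAM curves bound every orbit \cite{Pu,LL}. Motions with corners can have \emph{escaping} orbits, whose energy tends to infinity \cite{Zhar,dSD12}; see \cite{DZ} for recent work on Ulam's own example. De Simoi and Dolgopyat \cite{dSD22} proved that almost every orbit is unbounded for a class of convex motions with a corner, which make the system hyperbolic at all energies.

In two dimensions smooth motions can accelerate. Gelfreich and Turaev \cite{GT} constructed individual orbits with exponential growth. Shah, Turaev and Rom-Kedar \cite{STR} found numerically that exponential growth is typical in a rectangle with an oscillating slit. They explained it by a random model, in which the ball passes above or below the slit with probabilities proportional to the two openings. This example became the prototype of acceleration by loss of ergodicity \cite{GRST,Lie,GRT}, and of the related mechanism for thermal equilibration \cite{STGR}.

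We use the following form of their billiard. The table is the unit square, and the slit is the segment $[0,\lambda]\times\{f(t)\}$, where $0<\lambda<1$, $0<f<1$ and $f(t+1)=f(t)$. The ball has position $(x,y)$ and velocity $(u,v)$, and all reflections are elastic. The speed $|u|$ is conserved, and a horizontal round trip takes time
\[
T=2/|u|.
\]

The rigorous results on exponential growth that we know for slit billiards assume that $T$ equals the period of the slit. Zhou \cite{Zhou} treated two slits which create a trapping chamber. Karagulyan and Zhou \cite{KZ} treated one slit. They proved that most fast orbits escape exponentially if the slit has different heights, and large velocities, at the two moments when the ball passes its tip. A resonant speed is a null subset of the phase space. At a non-resonant speed the switching times become equidistributed, so the ball keeps meeting the slit when it is nearly at rest, and the cone condition of \cite{KZ} fails. At low energy one must also allow for the elliptic islands of the two chambers.

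This paper treats non-resonant speeds. We prove that bounded orbits form a null set for every motion of the slit, and that exponentially escaping orbits have infinite measure for every analytic motion.

Two groups of ideas come from elsewhere. Our Proposition \ref{rigid} is an analogue of the theorem of Kerckhoff, Masur and Smillie \cite{KMS}. The inequality behind it is a form of the Cauchy--Riemann estimates of Forni \cite{Forni} and Forni--Moll \cite{FM}. Such an estimate was applied to merely bounded invariant functions in the recent proof that irrational triangles are ergodic \cite{OAI}, which is the work closest to Section \ref{sinv}. Those papers concern one compact flat surface. Here the vertical motion is an arbitrary measure preserving flow, and a logarithmic cutoff replaces the two weak limits of \cite{OAI}. Section \ref{shyp} follows the multiscale and frequency exclusion methods of Fr\"ohlich--Spencer--Wittwer \cite{FSW} and Young \cite{Young}. Powell \cite{Powell} obtained positive exponents in the presence of a finite-valued background. We need bounds for all routes at once, because the route depends on the orbit.

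\section{Main Results}

The first theorem holds for a class of tables. A \emph{room} is a rectangle
\[
[x_j^-,x_j^+]\times[h_j^-(t),h_j^+(t)],
\]
where $h_j^-<h_j^+$ are $C^2$ functions of period one. The room is \emph{still} if both functions are constant. A \emph{table} is a finite family of rooms with disjoint interiors. Floors and ceilings reflect the ball. At a vertical side the ball passes into the adjacent room if there is one at that point, and is reflected otherwise. Two rooms are \emph{joined} if their vertical sides have a fixed common interior point at all times. The table is \emph{connected} if any two rooms are linked by a chain of joined rooms.

The slit billiard is a connected table with three rooms, one of them still. An L-shaped table with one oscillating step is another example.

\begin{thm}[Almost Sure Acceleration]\label{thmA}
Suppose that a connected table has a still room and a room which is not still. Then for Lebesgue almost every initial condition $(x,y,u,v)$ at time $0$,
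\[
\limsup_{t\to+\infty}|v(t)|=\infty .
\]
In particular this holds in the slit billiard for every $\lambda$ and every nonconstant $f\in C^2$.
\end{thm}

A single room with a smooth moving wall has only bounded orbits. By Theorem \ref{thmA}, opening any window from it into a still room leaves only a null set of them.

We call $f\in C^\infty$ \emph{non-flat} if $\dot f$ vanishes only to finite order. Morse functions and nonconstant analytic functions are non-flat. Put
\[
\cE(T)=\int_0^1\Big[f(t)\log\frac{f(t)}{f(t+\lambda T)}+(1-f(t))\log\frac{1-f(t)}{1-f(t+\lambda T)}\Big]dt .
\]
For irrational $T$ this is the almost sure growth of $\log|v|$ per round trip in the random model. Suppose that the ball enters the region $x<\lambda$ at time $s$, at height $y_0$ and with vertical velocity $v_0$. Let $v_n=v(s+nT)$.

\begin{thm}[Exponential Acceleration]\label{thmB}
Let $f$ be non-flat and $0<\lambda<1$. There are $\alpha,C>0$ and a set $\cT\subset(0,\infty)$ with
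\[
\big|[L,L+1]\setminus\cT\big|\le CL^{-\alpha}\qquad(L=1,2,\dots)
\]
such that the following holds for every $T\in\cT$. We have $\cE(T)>0$. There is $\beta>0$, and for almost every $s$ there is $V_*$, such that for all $V\ge V_*$ and $y_0\in(0,1)\setminus\{f(s)\}$,
\[
\Big|\Big\{v_0\in[V,V+1]:\ \Big|\frac1n\log\frac{|v_n|}{v_0}-\cE(T)\Big|\le T^{-\alpha}\cE(T)\ \text{ for all }n\ge\log V\Big\}\Big|\ge1-V^{-\beta}.
\]
In particular the exponentially escaping orbits have infinite Lebesgue measure in the phase space $(x,y,u,v)$.
\end{thm}

Theorem \ref{thmA} gives no rate, and it does not say that the energy tends to infinity. Theorem \ref{thmB} concerns most small values of $|u|$. We do not prove exponential growth at the other speeds, nor that the rate is exactly $\cE(T)$.

Finally, let the ball have mass $1$, and let the slit be a bar of mass $m>0$ on a spring with constant $k>0$ and rest height $f_0\in(0,1)$. Its height $f$ is now a dynamical variable, and
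\[
E=\tfrac12v^2+\tfrac12m\dot f^2+\tfrac12k(f-f_0)^2
\]
is conserved. For $E<E_*=\frac k2\min(f_0,1-f_0)^2$ the bar stays inside the square. Equilibration in this model was observed numerically in \cite{STGR}.

\begin{thm}[Equipartition]\label{thmC}
For all $m,k,f_0,\lambda$ and almost every pair $(|u|,E)$ with $0<E<E_*$, the flow on the corresponding level set is ergodic for the Liouville measure. Along almost every orbit each of the three terms of $E$ has time average $E/3$.
\end{thm}

The idea for Theorems \ref{thmA} and \ref{thmC} is to vary the horizontal speed. A small change in the switching times leaves the vertical motion unchanged unless the ball passes near a corner. We deduce that, for almost every speed, a bounded invariant set is invariant under the vertical motion in each room separately. This is too much to ask of a set of positive measure. For Theorem \ref{thmB} we write the linearized dynamics as a quasi-periodic Jacobi equation with large coupling $T$, whose coefficients depend on the route. We show that it expands at most steps on every route. Each route then has at most its probability in the random model, up to a small exponential factor.

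Section \ref{sprel} introduces the crossing map and the normal form. Section \ref{sinv} treats invariant sets, and Section \ref{sas} proves Theorems \ref{thmA} and \ref{thmC}. Section \ref{shyp} proves the expansion estimates, Section \ref{sgrowth} proves the growth lemma, and Section \ref{sexp} proves Theorem \ref{thmB}.

\section{Preliminaries}\label{sprel}

\subsection{The Crossing Map}\label{scross}
In room $j$ the vertical motion takes place on
\[
M_j=\{(t,y,v)\in\R/\Z\times\R^2:\ h_j^-(t)<y<h_j^+(t)\}.
\]
It is free flight with the reflection law $v\mapsto2\dot h_j^\pm-v$. This flow preserves $\mu=dt\,dy\,dv$ and is defined almost everywhere for all time. Indeed, a fast ball hits the two walls alternately, so its speed cannot blow up. At bounded speed, collisions accumulate only on a null set, by Poincar\'e recurrence for the collision map.

Let $M$ be the disjoint union of two copies $M_j^\pm$ of each $M_j$, and let $\Phi^s$ be the vertical flow on $M$. A point of $M_j^+$ or $M_j^-$ describes a ball which starts to cross room $j$ to the right or to the left. The crossing takes time $wT$, where $w=(x_j^+-x_j^-)/2$ on $M_j^\pm$. At its end the ball changes its room or its direction, and $(t,y,v)$ is unchanged. This relabelling is an invertible measure preserving map $G$ of $M$. The \emph{crossing map} is
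\[
F_T=G\circ\Phi^{wT}.
\]

For $z=(t,y,v)$ let $\delta(z)$ be the least $|s|$ for which $(t+s,y+sv)$ lies on the graph of some $h_i^\pm$. We put $\delta(z)=1$ if there is no such $s$ in $[-1,1]$. Let $M_0=\{|v|\le V\}$. Then:
\begin{itemize}
\item[(H1)] $|\delta\circ\Phi^s-\delta|\le|s|$.
\item[(H2)] $\delta\circ G=\delta$, and $G\Phi^sz=\Phi^sGz$ whenever $|s|<\delta(z)$.
\item[(H3)] $\mu(M_0\cap\{\delta\le\rho\})\le C\rho$ for all $\rho>0$. In particular $\mu(M_0)<\infty$.
\end{itemize}
For (H3), note that $\delta\le\rho<1$ and $|v|\le V$ force $y$ to be within $C\rho$ of some $h_i^\pm(t)$.

\subsection{The Normal Form}
In the rest of this section we consider the slit billiard with $f\in C^\infty$ and $T\ge1$. The ball passes the tip of the slit at the times
\[
t_k=s+c_kT,\qquad c_{2n}=n,\quad c_{2n+1}=n+\lambda .
\]
We call $[t_k,t_{k+1}]$ \emph{stage} $k$. A \emph{route} is a sequence $(l_k)$ of chamber heights: $l_k=f$ or $l_k=1-f$ for even $k$, and $l_k=1$ for odd $k$.

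Fix a stage and write $l=l_k$. Let $q=1-y$ in the upper chamber and $q=y$ otherwise. For a fast ball put
\[
\sigma=\sgn(\dot q)\,q/l,\qquad I=l|v|-l\dot l\sigma .
\]
At the wall $q=l$ the variable $\sigma$ jumps from $1$ to $-1$ and $|v|$ drops by $2\dot l$, so $I$ is continuous. Let $\theta\in\R$ be a continuous lift of $\sigma$ modulo $2$, and regard $\sigma$ as a function of $\theta$. Differentiation gives
\[
\dot\theta=I/l^2,\qquad\dot I=-l\ddot l\,\sigma(\theta).
\]
Put $\tau_k=\int_{t_k}^{t_{k+1}}l_k^{-2}\,dt$. The next lemma is a Lipschitz version of the adiabatic normal forms in \cite{dSD12,Zhou}.

\begin{lemma}\label{normal}
Fix $T$. For large $W$, the map of any stage on $\R\times[W,\infty)$ has the form
\[
(\theta,I)\mapsto(\theta+\tau_kI,I)+R(\theta,I),
\]
where the supremum and the Lipschitz constant of $R$ are at most $C_T/W$.
\end{lemma}

\begin{proof}
Let $\kappa=l^3\ddot l$ and $J=\sqrt{I^2+\kappa\sigma^2}$. Then
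\[
\dot\theta=l^{-2}\sqrt{J^2-\kappa\sigma^2},\qquad\dot J=\dot\kappa\sigma^2/(2J).
\]
The function $\sigma^2$ is Lipschitz in $\theta$. So on $J\ge W/2$ this vector field differs from $(J/l^2,0)$ by a field whose size and Lipschitz constant are $O(1/W)$. The change of variables $(\theta,I)\mapsto(\theta,J)$ and its inverse differ from the identity by maps with the same bounds. Gronwall's inequality gives the result.
\end{proof}

Since $|v|=I/l+\dot l\sigma$, a fast ball satisfies
\begin{equation}\label{speed}
|v(t_{k+1})|=\frac{l_k(t_k)}{l_k(t_{k+1})}\,|v(t_k)|+O_T(1).
\end{equation}

\subsection{The Linearized Equation}
Consider a Lipschitz one-parameter family of orbits, and let a prime denote the derivative in the parameter. The vector
\[
Y=\begin{pmatrix}\sgn(v)\,y'\\|v|'\end{pmatrix}=B_k(t)\begin{pmatrix}\theta'\\I'\end{pmatrix},\qquad B_k=\begin{pmatrix}l_k&0\\\dot l_k&1/l_k\end{pmatrix},
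\]
does not change at a switch. Let $Y_k$ be its value at $t_k$. If the speeds at $t_k$ exceed a large number $W$, Lemma \ref{normal} gives, for almost every parameter,
\begin{equation}\label{tangent}
|Y_{k+1}-A_kY_k|\le\frac{C_T}W|Y_k|,\qquad A_k=B_k(t_{k+1})\begin{pmatrix}1&\tau_k\\0&1\end{pmatrix}B_k(t_k)^{-1}.
\end{equation}
Here $\det A_k=1$ and $\|A_k^{\pm1}\|\le CT$.

Let $X_k=(\xi_k,\zeta_k)$ solve $X_{k+1}=A_kX_k$, and put $a_k=(\tau_kl_k(t_k)l_k(t_{k+1}))^{-1}$. Computing $\zeta_k$ from the two adjacent stages, we find
\begin{equation}\label{zeta}
\zeta_k=a_k\xi_{k+1}+\Big(\frac{\dot l_k}{l_k}-\frac1{\tau_kl_k^2}\Big)\xi_k
=-a_{k-1}\xi_{k-1}+\Big(\frac{\dot l_{k-1}}{l_{k-1}}+\frac1{\tau_{k-1}l_{k-1}^2}\Big)\xi_k,
\end{equation}
where the functions are evaluated at $t_k$. Therefore
\begin{equation}\label{jacobi}
a_k\xi_{k+1}+a_{k-1}\xi_{k-1}+(g_k(t_k)-b_k)\xi_k=0,
\end{equation}
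with
\[
g_k=\frac{\dot l_k}{l_k}-\frac{\dot l_{k-1}}{l_{k-1}},\qquad b_k=\frac1{\tau_kl_k(t_k)^2}+\frac1{\tau_{k-1}l_{k-1}(t_k)^2}.
\]
The function $g_k$ is one of $\pm\dot f/f$ and $\pm\dot f/(1-f)$. The numbers $a_k$ and $b_k$ lie in $[c/T,C/T]$, and their partial derivatives in $t_{k-1},t_k,t_{k+1}$ are $O(1/T)$. These constants depend only on $f$ and $\lambda$.

\section{Invariant Sets}\label{sinv}

In this section $(M,\mu)$ is any standard $\sigma$-finite measure space. It carries a measure preserving flow $\Phi$, an invertible measure preserving map $G$, and a positive $\Phi$-invariant function $w$ with finitely many values. We assume that $\delta:M\to[0,1]$ and $M_0\subset M$ satisfy (H1)--(H3), and we put $F_T=G\circ\Phi^{wT}$. All identities are understood almost everywhere.

\begin{prop}\label{rigid}
Let $(\Omega_T)_{T>0}$ be a jointly measurable family of subsets of $M_0$ with $F_T\Omega_T=\Omega_T$. Then for almost every $T$ the set $\Omega_T$ is invariant under the flow $\Phi$ and under $G$.
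\end{prop}

We work in the real space $L^2(M)$. Let $U^s\psi=\psi\circ\Phi^s$, and let $D$ be the skew-adjoint generator of $U^s$. We call $\psi$ \emph{regular} if $\psi$ and $\psi\circ G$ belong to $\Dom D$ and $D(\psi\circ G)=(D\psi)\circ G$. Put
\[
\phi_T=1_{\Omega_T},\qquad\omega_T(r)=\sup_{|s|\le r}\|U^s\phi_T-\phi_T\|^2 .
\]

\subsection{Approximation by Regular Functions}

\begin{lemma}\label{approx}
Let $K\ge2$, $0<r\le K^{-3}$ and $\varepsilon=K^3r^2$. There are regular functions $\psi_T$, measurable in $T$, such that
\begin{gather*}
\|\psi_T-\phi_T\|^2\le C\omega_T(r)+C/K,\\
\varepsilon\|D\psi_T\|^2+\varepsilon^{-1}\|\psi_T\circ F_T-\psi_T\|^2\le CK^3\omega_T(r)+C/\log K .
\end{gather*}
The constant $C$ does not depend on $T$, $K$ or $r$.
\end{lemma}

\begin{proof}
We drop the index $T$. Note that $\varepsilon\le r$. By (H2),
\begin{equation}\label{commute}
F\Phi^sz=\Phi^sFz\qquad\text{if }|s|<\delta(Fz).
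\end{equation}
Define
\[
d(z)=\min_{n\in\Z}\big(\delta(F^nz)+\varepsilon|n|\big).
\]
Then $d\le\delta$ and $|d\circ F-d|\le\varepsilon$. We claim that $|d\circ\Phi^s-d|\le|s|$. Let $n$ realize the minimum at $\Phi^sz$. If $\delta(F^jz)>|s|$ for all $j$ between $0$ and $n$, then $F^n\Phi^sz=\Phi^sF^nz$ by \eqref{commute}, and (H1) gives $d(z)\le d(\Phi^sz)+|s|$. Otherwise $d(z)\le|s|+\varepsilon|n|$, which gives the same bound. The claim follows by symmetry.

Let $\bar\phi=r^{-1}\int_0^rU^s\phi\,ds$. For $\rho\ge r$, the claim, the invariance of $\Omega$ and (H3) give
\begin{equation}\label{area}
\int_{\{d\le\rho\}}\bar\phi^2\,d\mu\le\mu(\Omega\cap\{d\le2\rho\})\le\Big(\frac{4\rho}\varepsilon+1\Big)\mu(\Omega\cap\{\delta\le2\rho\})\le\frac{C\rho^2}\varepsilon .
\end{equation}
Let $\chi(\rho)$ equal $0$ for $\rho\le2r$, equal $1$ for $\rho\ge2Kr$, and equal $\log(\rho/2r)/\log K$ in between. We take
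\[
\psi=\bar\phi\cdot\chi(d).
\]
The first estimate follows from \eqref{area} with $\rho=2Kr$.

The Lipschitz constant of $\chi$ on $[d-\varepsilon,d+\varepsilon]$ is at most
\[
\chi_1(d)=\frac2{d\log K}\,1_{[r,3Kr]}(d).
\]
Summing \eqref{area} over dyadic values of $\rho$, we get
\[
\|\bar\phi\,\chi_1(d)\|^2\le\frac C{\varepsilon\log K}.
\]
The function $\psi$ is Lipschitz along almost every orbit of $\Phi$, with derivative bounded by
\[
r^{-1}|U^r\phi-\phi|+\bar\phi\,\chi_1(d).
\]
So $\psi\in\Dom D$, and $\varepsilon\|D\psi\|^2$ obeys the required bound.

If $\delta(Fz)\le r$, then $d(Fz)\le r$ and $d(z)\le2r$, so $\psi(z)=\psi(Fz)=0$. If $\delta(Fz)>r$, then $\bar\phi(Fz)=\bar\phi(z)$ by \eqref{commute} and the invariance of $\phi$. Hence $|\psi\circ F-\psi|\le\varepsilon\bar\phi\,\chi_1(d)$, which completes the second estimate.

Finally, $\psi$ vanishes on $\{\delta\le2r\}$. For $|s|<r$ we therefore have $\psi(G\Phi^sz)=\psi(\Phi^sGz)$: the points coincide if $\delta(z)>r$, and both values vanish otherwise. Thus $\psi$ is regular.
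\end{proof}

\subsection{An Energy Inequality}
For regular $\psi_T$ and $0\le x\le1$ put
\[
\Psi_T(x)=U^{-xwT}\big((1-x)\psi_T+x\,\psi_T\circ F_T\big).
\]

\begin{lemma}\label{energy}
Let $P$ be a bounded interval, and let $\psi_T$ be regular with $\psi_T$ and $D\psi_T$ square integrable over $P\times M$. Then
\[
\int_0^1\Big\|D\int_P\Psi_T(x)\,dT\Big\|^2dx\le C\Big(\int_P\|D\psi_T\|^2dT\Big)^{1/2}\Big(\int_P\|\psi_T\circ F_T-\psi_T\|^2dT\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\psi_T\circ F_T=U^{wT}(\psi_T\circ G)$, the map $x\mapsto\Psi_T(x)$ is continuous into $\Dom D$ and continuously differentiable into $L^2$. Moreover $\|D\Psi_T(x)\|\le\|D\psi_T\|$, and
\begin{gather*}
\Psi_T(0)=\psi_T,\qquad\Psi_T(1)=\psi_T\circ G,\\
\partial_x\Psi_T=-wTD\Psi_T+e_T,\qquad e_T(x)=U^{-xwT}(\psi_T\circ F_T-\psi_T).
\end{gather*}
Take two parameters $T,T'$. By regularity, $\langle\Psi_T,D\Psi_{T'}\rangle$ has the same value at $x=0$ and at $x=1$. Since $D$ is skew-adjoint, its derivative in $x$ is
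\[
\langle\partial_x\Psi_T,D\Psi_{T'}\rangle-\langle D\Psi_T,\partial_x\Psi_{T'}\rangle .
\]
Write $[\cdot,\cdot]$ for the inner product of $L^2([0,1]\times M)$. Integrating in $x$, we obtain
\[
(T'-T)\,[wD\Psi_T,D\Psi_{T'}]=[D\Psi_T,e_{T'}]-[e_T,D\Psi_{T'}].
\]
Divide by $T'-T$ and integrate over all $T,T'\in P$ with $|T-T'|>\eta$. By Plancherel's theorem, the truncated Hilbert transforms are uniformly bounded on square integrable functions with values in a Hilbert space. So the right side is bounded by the right side of the lemma. As $\eta\to0$, the left side tends to the squared norm of $\sqrt w\int_PD\Psi_T\,dT$. Since $w$ is bounded below, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Fix a bounded interval $P\subset(0,\infty)$. By dominated convergence, $\int_P\omega_T(r)\,dT\to0$ as $r\to0$. Let $K\to\infty$, and choose $r=r(K)$ so small that $K^3\int_P\omega_T(r)\,dT\to0$. For the functions of Lemma \ref{approx}, the right side in Lemma \ref{energy} tends to zero. Also
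\[
\int_P\Psi_T(x)\,dT\longrightarrow\int_PU^{-xwT}\phi_T\,dT\qquad\text{in }L^2([0,1]\times M).
\]
Since $\|U^s\Psi-\Psi\|\le|s|\,\|D\Psi\|$, we conclude that for every $s$
\[
\int_PU^{-xwT}(U^s\phi_T-\phi_T)\,dT=0\qquad\text{in }L^2([0,1]\times M).
\]
The interval $P$ is arbitrary, so the integrand vanishes for almost every $T$. Its norm is $\|U^s\phi_T-\phi_T\|$. Taking all rational $s$, we see that $\Omega_T$ is $\Phi$-invariant for almost every $T$. It is then invariant under $G=F_T\circ\Phi^{-wT}$.
\end{proof}

\section{Almost Sure Acceleration}\label{sas}

We return to the tables of Section \ref{scross}.

\begin{lemma}\label{null}
Under the assumptions of Theorem \ref{thmA}, a set $\Omega\subset\{|v|\le V\}$ which is invariant under $\Phi$ and $G$ is null.
\end{lemma}

\begin{proof}
We treat the copies $M_j^+$; the copies $M_j^-$ are handled in the same way. Say that room $j$ has \emph{profile} $H$ if $1_\Omega=H(|v|)$ on $M_j^+$. In a still room, the flow on a level set of $|v|$ is a linear flow on a two-torus, which is ergodic for almost every level. So every still room has a profile.

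Suppose that room $i$ has profile $H$ and is joined to room $j$. The two rooms share a fixed band of heights $|y-y_*|<\eta$. By $G$-invariance, $1_\Omega=H(|v|)$ on this band in $M_j^+$. We draw three conclusions.

(a) If room $j$ is still, its profile is $H$.

(b) If $H=0$, then room $j$ has profile $0$. Indeed, a vertical orbit which never enters the band meets at most one wall. Then $y(t)$ is bounded and convex, or bounded and concave, on $\R$. So $v=0$.

(c) If room $j$ is not still, then $H=0$. Suppose otherwise, and let $V_0\in(0,V]$ be the essential supremum of $\{H=1\}$. By symmetry we may assume that the floor $h=h_j^-$ moves. Choose an interval of times $t_0$ on which $\dot h(t_0)\ge\kappa>0$ and $h(t_0)>\max h-\eta'$. If $\eta'$ is small, then for all $W\ge V_0/2$ we have
\[
h(t_0)+W(t_0-t)>h(t)\qquad(t<t_0).
\]
This is clear for $t_0-t\ge\eta'/W$, and on the remaining interval $\dot h>-W$.

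So a ball which leaves the band with velocity $-W$, aimed at $(t_0,h(t_0))$, has its first collision there. It rebounds with velocity at least $W+2\kappa$. Further collisions with the floor only increase its velocity, so it returns to the band at least that fast. Take $W\in\{H=1\}$ with $W>\max(V_0/2,V_0-\kappa)$. Then a subset of $\Omega$ of positive measure is carried into the part of the band where $|v|>V_0$. This contradicts $\Phi$-invariance.

Now follow a chain from a still room to the first room which is not still. By (a) and (c), the initial room has profile $0$. By (b) and connectedness, so do all rooms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix an integer $V$ and put $\Omega_T=\bigcap_{n\ge0}F_T^{-n}\{|v|\le V\}$. This set has finite measure and $F_T\Omega_T\subset\Omega_T$, so it is invariant modulo null sets. By Proposition \ref{rigid} and Lemma \ref{null}, it is null for almost every $T$. Taking the union over $V$, we see that for almost every $|u|$ the points of $M$ with bounded forward orbit form a null set. For fixed $u\ne0$, the map which sends a state $(x,y,v)$ at time $0$ to the start of its current crossing pulls null sets back to null sets. Fubini's theorem completes the proof.
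\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $M=M_0$ consist of two copies of $\{(y,v,f,\dot f):E<E_*\}$ with Lebesgue measure. On the first copy $\Phi$ is the vertical motion with collisions between ball and bar, and $w=\lambda$. On the second the ball ignores the bar, and $w=1-\lambda$. As in Section \ref{scross}, these flows are defined almost everywhere. Let $G$ exchange the copies. Let $\delta$ be the time to the nearest past or future moment with $y=f$, truncated at $1$. Velocities are bounded, so (H1)--(H3) hold. The billiard flow is a suspension over $F_T$.

Let $\Omega_T$ be a jointly measurable invariant family. By Proposition \ref{rigid}, for almost every $T$ its indicator is one function on both copies, invariant under both flows. The second flow is linear on two-tori, with frequencies $\sqrt{k/m}$ and $\pi|v|$. So the indicator has the form $H(E,|v|)$.

A collision replaces $v$ by $\tilde v=((1-m)v+2m\dot f)/(1+m)$. For fixed $E$, collisions take place at almost all $(v,\dot f)$ in the ellipse $v^2+m\dot f^2<2E$. The map $(v,\dot f)\mapsto(v,\tilde v)$ is a linear isomorphism. So for almost every $E$ we have $H(E,|v|)=H(E,|\tilde v|)$ for almost all $(v,\tilde v)$ in an open set which projects onto $|v|<\sqrt{2E}$. Hence $H(E,|v|)$ is locally constant in $v$ almost everywhere, and so depends only on $E$.

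Apply this to the rational sublevel sets of the Birkhoff averages of a countable dense family of continuous functions. It follows that $F_T$, and hence the flow, is ergodic for almost every $(T,E)$. Under the Liouville measure the vector $(v,\sqrt m\dot f,\sqrt k(f-f_0))$ is uniformly distributed on a sphere, which gives the averages $E/3$.
\end{proof}

\section{Hyperbolicity}\label{shyp}

From now on $f$ is non-flat. The set $Z\subset[0,1)$ of zeros of $\dot f$ is finite, and we let $p\ge1$ be their largest order. Let $L$ be a large integer, and put
\[
T\in[L,L+1],\qquad\epsilon=L^{-1/(4p)}.
\]
The constants $c,C$ depend only on $f$ and $\lambda$.

\subsection{Resonances}
An index $k$ is \emph{critical} if $|\dot f(t_k)|\le L^{-1/4}$. In that case $t_k$ is within $C\epsilon$ of $Z+\Z$. If $k$ is not critical, then on every route \eqref{jacobi} implies
\begin{equation}\label{gain}
\max(|\xi_{k-1}|,|\xi_{k+1}|)\ge L^{2/3}|\xi_k| .
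\end{equation}

\begin{definition}
Let $N\ge1$. An index $k$ is \emph{$N$-resonant} if there are a route, integers $k-N\le i_-<k<i_+\le k+N$, and numbers $(\xi_j)_{i_-\le j\le i_+}$ such that:
\begin{itemize}
\item[(i)] equation \eqref{jacobi} holds at all indices strictly between $i_-$ and $i_+$;
\item[(ii)] $|\xi_j|\le\xi_k=1$ for all $j$;
\item[(iii)] each endpoint satisfies $|i_\pm-k|=N$ or $|\xi_{i_\pm}|\le L^{-N}$.
\end{itemize}
We call these data a \emph{witness}. Critical indices are called $0$-resonant.
\end{definition}

By restriction and \eqref{gain}, an $(N+1)$-resonant index is $N$-resonant. Let $\nu(k)$ be the supremum of the $N$ for which $k$ is $N$-resonant, with $\nu(k)=-1$ if $k$ is not critical. It depends on $(s,T)$ but not on a route. We consider the following condition on $T$.
\begin{itemize}
\item[$(S_N)$] For every $s$ and every $0\le n\le N$, distinct $n$-resonant indices are more than $16(n+1)^2$ apart.
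\end{itemize}

\begin{lemma}\label{decay}
Assume $(S_N)$, and let $\xi$ be a witness that $k$ is $N$-resonant. Then $|\xi_j|\le L^{-|j-k|/2}$ for all $j$ in its domain with $|j-k|\le N/3$.
\end{lemma}

\begin{proof}
Let $m=|j-k|\in[1,N/3]$, and suppose that $|\xi_j|>L^{-m/2}$. Put $Q=\{i:|i-j|<m\}$. This set lies on one side of $k$, within distance $2m$. For $n\le N$ it contains at most $2m/(16(n+1)^2)$ indices that are $n$-resonant, because $k$ itself is $n$-resonant. In particular none is $N$-resonant, and
\begin{equation}\label{short}
\sum_{i\in Q}(\nu(i)+1)\le m/4 .
\end{equation}

We construct a walk from $j$ along which $|\xi|$ strictly increases. Suppose that it has reached $i\in Q$. By (iii), $i$ is not an endpoint of the domain. If $i$ is not critical, move to a neighbour given by \eqref{gain}. If $i$ is critical, put $n=\nu(i)+1\le m/4$, and restrict $\xi/\xi_i$ to $[i-n,i+n]\cap[i_-,i_+]$. An endpoint at distance less than $n$ from $i$ is at distance less than $N$ from $k$. So the value there is at most $L^{-N+m/2}\le L^{-n}$ in modulus. Thus (i) and (iii) hold at level $n$. Since $i$ is not $n$-resonant, (ii) fails. Move to an index within distance $n$ at which $|\xi|$ is larger.

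The walk never repeats an index, so it leaves $Q$, having covered a distance of at least $m$. By \eqref{short}, at least $3m/4$ of its steps start at non-critical indices. At its end $|\xi|>L^{m/2}L^{-m/2}=1$, which contradicts (ii).
\end{proof}

If $k$ is resonant, then $t_k$ has a representative $\bar t$ modulo $1$ within $C\epsilon$ of some $z\in Z$. We call $\bar t$ its \emph{position}. The \emph{type} of a witness consists of the parity of $k$, the numbers $i_\pm-k$, the route on the stages $k-N,\dots,k+N-1$, the zero $z$, and the side of $z$ on which $\bar t$ lies. There are at most $C4^N$ types.

\begin{lemma}\label{twopoint}
Let $N\ge32$, and let $T,T'\in[L,L+1]$ satisfy $(S_N)$. Suppose that $(s,T)$ and $(s',T')$ have $N$-resonant indices with witnesses of the same type, at positions $\bar t$ and $\bar t'$. Then
\[
|\bar t-\bar t'|\le CL^{-1/p}|T-T'|+CL^{-N/8}.
\]
\end{lemma}

\begin{proof}
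After shifting indices and changing $s,s'$, we may assume that both resonant indices equal $k$, with $t_k=\bar t$ and $t_k'=\bar t'$. Let $\xi,\xi'$ be the witnesses, and put $m=\lfloor N/3\rfloor$, $j_-=\max(i_-,k-m)$ and $j_+=\min(i_+,k+m)$. By Lemma \ref{decay} and (iii), both witnesses are at most $L^{-m/2}$ in modulus at $j_\pm$.

Let $H,H'$ be the symmetric matrices of \eqref{jacobi} on the indices $j_-<j<j_+$, and restrict $\xi,\xi'$ to these indices. Then $\|H\xi\|$ and $\|H'\xi'\|$ are $O(L^{-m/2})$. By symmetry,
\[
|\langle(H-H')\xi,\xi'\rangle|\le CL^{-m/2}.
\]
Put $\Delta=|\bar t-\bar t'|+|T-T'|$, so that $|t_j-t_j'|\le(1+|j-k|)\Delta$. We have
\[
|a_j-a_j'|+|b_j-b_j'|\le C(1+|j-k|)\Delta/L,\qquad|\xi_j\xi_j'|\le L^{-|j-k|}.
\]
Hence $\langle(H-H')\xi,\xi'\rangle=g_k(\bar t)-g_k(\bar t')+O(\Delta/L)$, and so
\begin{equation}\label{gdiff}
|g_k(\bar t)-g_k(\bar t')|\le C\Delta/L+CL^{-m/2}.
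\end{equation}

Equation \eqref{jacobi} at $k$ gives $g_k(\bar t)=b_k+O(L^{-3/2})\ge c/L$, and likewise for $\bar t'$. If the zero $z$ has order $r\le p$, both positions are therefore at distance at least $cL^{-1/r}$ from $z$. They lie on the same side of $z$, so between them
\[
|\dot g_k|\ge cL^{-(r-1)/r}\ge cL^{-1+1/p}.
\]
Insert this in \eqref{gdiff} and absorb the term $C|\bar t-\bar t'|/L$. Since $m/2-1\ge N/8$, the lemma follows.
\end{proof}

\subsection{Exclusion of Speeds}

\begin{prop}\label{exclusion}
Outside a subset of $[L,L+1]$ of measure at most $C\epsilon$, every $T$ satisfies $(S_N)$ for all $N$. For such $T$ and every $k$,
\[
\int_0^1(\nu(k)+1)\,ds\le C\epsilon .
\]
\end{prop}

\begin{proof}
If $(S_{32})$ fails, there are critical indices $k<j\le k+16\cdot33^2$. Then $(c_j-c_k)T$ is within $C\epsilon$ of $Z-Z+\Z$. There are boundedly many values of $c_j-c_k$, all at least $\min(\lambda,1-\lambda)$. So these $T$ have measure at most $C\epsilon$.

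Let $N\ge32$, and suppose that $(S_N)$ holds and $(S_{N+1})$ fails. Then for some $s$ there are $N$-resonant indices $k<j\le k+16(N+2)^2$. Their positions satisfy
\[
\bar t_j-\bar t_k=(c_j-c_k)T-h,\qquad h\in\Z .
\]
Fix $j-k$, the types of the two witnesses, and $h$. There are at most $CN^416^N$ choices. If $T$ and $T'$ share these data, Lemma \ref{twopoint} applied to both indices gives
\[
(c_j-c_k)|T-T'|\le CL^{-1/p}|T-T'|+CL^{-N/8}.
\]
Hence $|T-T'|\le CL^{-N/8}$. The measure excluded at level $N$ is thus at most $CN^416^NL^{-N/8}$, and the sum over $N\ge32$ is $O(L^{-4})$.

Now fix a remaining $T$. The set of $s\in[0,1]$ for which $k$ is $N$-resonant has measure at most $C\epsilon$ for every $N$. For $N\ge32$ it has measure at most $C4^NL^{-N/8}$, by Lemma \ref{twopoint} with $T'=T$. Summing over $N\ge0$ gives the last assertion.
\end{proof}

\subsection{Expansion along Every Route}\label{sroute}
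Fix an irrational $T$ satisfying $(S_N)$ for all $N$. The numbers $\nu(2n)$ and $\nu(2n+1)$ are periodic functions of $s+nT$. By Birkhoff's theorem, for almost every $s$ they are all finite and
\[
\sum_{0\le i<k}(\nu(i)+1)=\bar\nu k+o(k),\qquad\bar\nu\le C\epsilon .
\]
In particular $\nu(k)=o(k)$. Fix such an $s$. Below, the terms $o(k)$ and the constants $C_*$ may depend on $(s,T)$, but not on the route. Define the set of \emph{bad} indices
\[
\cB=\{0\}\cup\bigcup_{i\ge0}\{k:\ i\le k\le i+\nu(i)\}.
\]
Uniformly in $0\le j\le k$ we have
\begin{equation}\label{bad}
\#(\cB\cap[j,k))\le C\epsilon(k-j)+o(k).
\end{equation}
For a given route, let $X_k=(\xi_k,\zeta_k)$ solve $X_{k+1}=A_kX_k$ with $X_0=(0,1)$. Put $\Xi_k=\max_{0\le j\le k}|\xi_j|$. Note that $\xi_1=1/a_0\ge1$.

\begin{prop}\label{expansion}
On every route:
\begin{itemize}
\item[(a)] $|\xi_{k+1}|\ge L^{2/3}\Xi_k$ for all $k\ge1$ with $k\notin\cB$;
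\item[(b)] $|X_j|\le e^{-(k-j)+o(k)}|\xi_k|$ for all $k\ge1$ and $0\le j\le k$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $1\le i\le k$ with $|\xi_i|=\Xi_k$, and suppose that $i<k$. Then $i$ is critical by \eqref{gain}. Put $N=\nu(i)+1$, and restrict $\xi/\xi_i$ to $[i-N,i+N]\cap[0,k]$. Conditions (i) and (ii) hold. Condition (iii) holds at the left endpoint, since $\xi_0=0$. As $i$ is not $N$-resonant, (iii) fails at the right endpoint. That is,
\[
k\le i+\nu(i),\qquad|\xi_k|>L^{-\nu(i)-1}\Xi_k .
\]
Thus $|\xi_k|\ge e^{-o(k)}\Xi_k$ in all cases. If $k\notin\cB$, we must have $i=k$. Such a $k$ is not critical, so \eqref{gain} gives (a).

By (a) and \eqref{bad}, $\Xi_k\ge e^{k-j-o(k)}\Xi_j$ for $1\le j\le k$. By \eqref{zeta}, $|X_j|\le C\Xi_j$ for $j\ge1$, and also $|X_0|\le\Xi_1$. This proves (b).
\end{proof}

\section{Distortion Control and the Growth Lemma}\label{sgrowth}

We keep $(s,T)$ as in Section \ref{sroute}, and put $\gamma=\epsilon^{1/6}/4$. The expansion suffers subexponential losses. They do no harm as long as the ball accelerates, because the error in \eqref{tangent} then decays exponentially.

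\begin{lemma}[Distortion Control]\label{distortion}
There are $\eta_*,C_*>0$ such that the following holds on every route. Let $\eta\le\eta_*$ and $Y_0=X_0$, and suppose that
\[
|Y_{j+1}-A_jY_j|\le\eta e^{-\gamma j}|Y_j|\qquad(0\le j<n).
\]
Then for $1\le k\le n$ the first coordinate $\tilde\xi_k$ of $Y_k$ satisfies $|\tilde\xi_k/\xi_k-1|\le C_*\eta$.
\end{lemma}

\begin{proof}
Write $Y_k=p_kX_k+q_kX_k^\perp$, where $\perp$ is the rotation by $\pi/2$. Then $p_0=1$ and $q_0=0$. Assume inductively that $|Y_j|\le2|X_j|$ for $j<k$. For these $j$, the errors $R_j=Y_{j+1}-A_jY_j$ satisfy $|R_j|\le C_*\eta e^{-\gamma j}|X_{j+1}|$. Since $\det A_j=1$,
\[
X_{j+1}\wedge Y_{j+1}=X_j\wedge Y_j+X_{j+1}\wedge R_j .
\]
Summing over $j$ and using Proposition \ref{expansion}(b), we get
\[
|q_k|\le C_*\eta\sum_{j<k}e^{-\gamma j}\frac{|X_{j+1}|^2}{|X_k|^2}\le\eta e^{-\gamma k+o(k)}.
\]
Projecting $Y_{j+1}=p_jX_{j+1}+q_jA_jX_j^\perp+R_j$ onto $X_{j+1}$ gives
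\[
|p_{j+1}-p_j|\le C_*(|q_j|+\eta e^{-\gamma j}).
\]
Hence $|p_k-1|+|q_k|\le C_*\eta$, which closes the induction for small $\eta$. Finally $|\tilde\xi_k-p_k\xi_k|\le|q_k||X_k|$, and $|X_k|\le e^{o(k)}|\xi_k|$.
\end{proof}

Fix $y_0\in(0,1)\setminus\{f(s)\}$ and a large $V$, and let $v_0$ range over $[V,V+1]$. For a route put
\[
S_k=\sum_{0\le j<k}\log\frac{l_j(t_j)}{l_j(t_{j+1})}.
\]
A word $(l_0,\dots,l_k)$ is \emph{admissible} if $S_j\ge\gamma j-\frac12\log V$ for all $j\le k$. Suppose that the ball follows such a word. By \eqref{speed}, the quantity $|v(t_j)|e^{-S_j}$ changes by at most $C_*\sqrt Ve^{-\gamma j}$ in stage $j$, provided the ball is fast. By induction, for large $V$ and $j\le k$,
\begin{equation}\label{vS}
|v(t_j)|=v_0e^{S_j}\big(1+O_*(V^{-1/2})\big)\ge\tfrac12\sqrt Ve^{\gamma j}.
\end{equation}
Here $O_*$ has a constant depending on $(s,T)$.

\begin{lemma}[Growth Lemma]\label{growth}
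There is $C_0=C_0(f,\lambda)$ such that, for all large $V$ and every admissible word $(l_0,\dots,l_k)$,
\[
\big|\{v_0\in[V,V+1]:\text{ the ball follows }l_0,\dots,l_k\}\big|\le C_*e^{C_0\epsilon k}\prod_{j=0}^kl_j(t_j).
\]
\end{lemma}

\begin{proof}
We may assume that $l_0$ is the chamber containing $y_0$. Put $\pi_j=l_j(t_j)\ge c$. Up to finitely many points, we divide the set of $v_0$ which follow $l_0,\dots,l_j$ into open intervals, called \emph{pieces of order $j$}. On each piece $(y,v)(t_j)$ will be Lipschitz in $v_0$, and the ball will not touch a wall at time $t_j$. The only piece of order $0$ is $(V,V+1)$.

Let $P$ be a piece of order $j<k$, and let $\Theta(v_0)$ be the angle $\theta$ at the end of stage $j$. It is Lipschitz on $P$ by Lemma \ref{normal}. By \eqref{tangent} and \eqref{vS}, Lemma \ref{distortion} applies with $\eta=C_*V^{-1/2}$. So almost everywhere on $P$,
\[
\Theta'=\big(1+O_*(V^{-1/2})\big)\frac{\xi_{j+1}}{l_j(t_{j+1})}.
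\]
In particular $\Theta$ is monotone. Apart from boundary points, the ball continues into $l_{j+1}$ exactly when $\Theta$ lies in the following set $O$:
\begin{itemize}
\item $O=\R\setminus\Z$ if $l_{j+1}=1$;
\item $O=\{0<|\sigma|<f(t_{j+1})\}$ if $l_{j+1}=f$;
\item $O=\{f(t_{j+1})<|\sigma|<1\}$ if $l_{j+1}=1-f$.
\end{itemize}
In each case $O$ has period $2$, two components per period, and density $\pi_{j+1}$. The pieces of order $j+1$ in $P$ are the components of $\Theta^{-1}(O)$.

Let $m_j$ be the total length of the pieces of order $j$, and $n_j$ their number. For large $V$ we obtain $m_{j+1}\le m_j$ and
\[
m_{j+1}\le(\pi_{j+1}+L^{-1/3})m_j+\frac{Cn_j}{|\xi_{j+1}|},\qquad n_{j+1}\le C|\xi_{j+1}|m_j+Cn_j .
\]
For $j\ge1$ define
\[
\mathcal Z_j=m_j+L^{-1/3}n_j/\Xi_j .
\]
Then $\mathcal Z_1\le C$. Since $m_{j+1}\le m_j$ and $\Xi_{j+1}\ge\max(\Xi_j,|\xi_{j+1}|)$, we always have $\mathcal Z_{j+1}\le C\pi_{j+1}\mathcal Z_j$. If $j\notin\cB$, Proposition \ref{expansion}(a) improves this to
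\[
\mathcal Z_{j+1}\le(\pi_{j+1}+CL^{-1/3})m_j+CL^{-2/3}\frac{n_j}{\Xi_j}\le(1+CL^{-1/3})\pi_{j+1}\mathcal Z_j .
\]
Multiply these inequalities, and use \eqref{bad} and $L^{-1/3}\le\epsilon$.
\end{proof}

\section{Exponential Acceleration}\label{sexp}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $\alpha=1/(48p)$, so that $L^{-\alpha}=\epsilon^{1/12}$. Since $f$ is nonconstant, it has a nonzero Fourier coefficient of some index $m\ge1$. By Pinsker's inequality and Parseval's identity,
\[
\cE(T)\ge2\int_0^1(f(t+\lambda T)-f(t))^2\,dt\ge c\sin^2(\pi m\lambda T).
\]
Hence $\cE(T)\ge\epsilon^{1/6}$ outside a subset of $[L,L+1]$ of measure at most $CL^{-\alpha}$. For large $L$, let $\cT\cap[L,L+1]$ consist of the irrational $T$ which satisfy this inequality and all the conditions $(S_N)$. For the remaining $L$, let it be empty. Proposition \ref{exclusion} gives the stated bound on the complement.

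Fix $T\in\cT$, and fix $s$ as in Section \ref{sroute}. Let $\mathbb P$ be the law of the random model: the $l_j$ are independent, and $l_j=l$ with probability $l(t_j)$. Under $\mathbb P$ the increments of $S_k$ are independent and bounded by $C$. The points $t_{2n}$ are equidistributed modulo $1$, so the mean of $S_k$ is $k\cE/2+o(k)$, where $\cE=\cE(T)$. Put $\rho=\epsilon^{1/3}$. Hoeffding's inequality \cite{Hoe} gives, for all large $k$,
\begin{equation}\label{hoeff}
\mathbb P\big(|S_k-k\cE/2|>\rho k\big)\le2e^{-c\rho^2k}\le2e^{-2C_0\epsilon k}.
\end{equation}
The second inequality holds for large $L$, because $\rho^2=\epsilon^{2/3}$.

Let $k_0=\lfloor c_1\log V\rfloor$, where $c_1=c_1(f)\in(0,1)$ is so small that every word $(l_0,\dots,l_k)$ with $k\le k_0$ is admissible. Say that $v_0$ \emph{fails at} $k$ if $k\ge k_0$ is the first index for which its route has $|S_k-k\cE/2|>\rho k$. Since $\cE/2-\rho\ge\gamma$, the word $(l_0,\dots,l_{k-1})$ is then admissible, and it determines $S_k$. Sum Lemma \ref{growth} over these words and apply \eqref{hoeff}. The points which fail at $k$ have measure at most $C_*e^{-C_0\epsilon k}$. For large $V$ the set of all failing points therefore has measure at most
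\[
C_*e^{-C_0\epsilon k_0}\le V^{-\beta},\qquad\beta=c_1C_0\epsilon/2 .
\]

Apart from countably many points whose orbits hit the tip of the slit, every other $v_0$ has a route that is admissible for all time. For $n\ge\log V$, formula \eqref{vS} then gives
\[
\Big|\log\frac{|v_n|}{v_0}-n\cE\Big|\le2\rho n+C_*V^{-1/2}\le3\epsilon^{1/6}\cE n\le T^{-\alpha}\cE n .
\]
This is the required estimate. The threshold $V_*$ does not depend on $y_0$.

During a stage the speed of a fast ball changes by a bounded factor, so these orbits escape exponentially in continuous time. For each $T\in\cT$ and almost every $s$, they occupy infinite area in the $(y_0,v_0)$-plane. For fixed $u$, the first entry time $s$ is a nonconstant affine function of the initial position $x$. The vertical motion from time $0$ to time $s$ preserves area. Since $\cT$ has positive measure, Fubini's theorem shows that the exponentially escaping orbits have infinite measure in $(x,y,u,v)$.
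\end{proof}

\end{document}
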